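\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Computing Hamiltonian Cycles of Polyomino Graphs in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a grid graph with $n$ vertices and $m$ holes. Within each homology class, we reduce the problem of partitioning $G$ into the fewest cycles to bipartite matching. If $G$ has no holes, we find an optimal partition, and hence a Hamiltonian cycle if one exists, with $O(n)$ steps and one maximum flow computation. This takes $n(\log n)^{O(1)}$ expected time, where the previous bound was $O(n^2)$. For fixed $m$, the expected time is $n^{1+m/2}(\log n)^{O(1)}$. We also prove that, under the Exponential Time Hypothesis, the exponent cannot be made $o(m)$.
\end{abstract}

\section{Introduction}

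Let $G=(V,E)$ be a {\it grid graph}, i.e., a finite induced subgraph of $\mathbb Z^2$. We assume that $G$ is connected and write $n=|V|$. A {\it hole} is a bounded face that is not a unit square. We denote the number of holes by $m$, and call $G$ a {\it polyomino graph} (or solid grid graph) if $m=0$. A {\it cover} is a spanning subgraph $H$ with all degrees equal to two, and $p(H)$ is its number of cycles.

Deciding whether some cover has $p(H)=1$ is NP-complete for grid graphs \cite{IPS}. Umans and Lenhart \cite{UL} gave an $O(n^4)$ algorithm for polyomino graphs. Sheffield \cite{S} used height functions to minimize $p(H)$ in $O(n^{2+m/2})$ steps for fixed $m$, and asked whether Hamiltonian polyomino graphs can be recognized in $O(n)$ or $O(n\log n)$ steps. We know of no later improvement to his bounds. We prove the following.

\begin{theorem}\label{main}
For fixed $m$, one can find a cover minimizing $p(H)$, or determine that there is no cover, in expected time $n^{1+m/2}(\log n)^{O(1)}$, or deterministically in time $n^{1+m/2+o(1)}$. For $m=0$, the algorithm consists of $O(n)$ deterministic steps and one maximum flow computation on a network with $O(n)$ edges.
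\end{theorem}

This answers Sheffield's question up to the power of the logarithm, which comes entirely from the flow computation. One might hope for nearly linear time for every fixed $m$. Our second result rules this out under a standard assumption.

\begin{theorem}\label{hard}
Hamiltonicity of grid graphs is W[2]-hard with parameter $m$. Unless the Exponential Time Hypothesis fails, it cannot be decided in time $f(m)n^{o(m)}$ for any computable $f$.
\end{theorem}

The algorithms of \cite{UL} and \cite{S} remove one cycle at a time, and the cover changes after each search. We instead construct a family of covers in which the boundaries between cycles keep their identities, and the slack in the height function is carried by {\it beads} that move along rows and columns. Each bead can be spent on one boundary, so all the cycles can be dealt with at once by a matching.

Height functions of this kind go back to \cite{T}, and their lattice structure is treated in \cite{KNK}. From \cite{S} we take the division into homology classes, the lowering of rows, and the notion of a bridge. The lower bound in Theorem \ref{match} adapts the ``fixed pair'' argument of that paper. Our proofs do not assume the correctness of either earlier algorithm.

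\section{Height Functions: Definitions and Basic Results}

\subsection{Heights and Homology Classes}

A {\it cell} is a unit square of the lattice, and a {\it square} is a cell whose four corners are in $G$. In particular, a cell with two parallel sides in $G$ is a square. The other cells make up the {\it large faces}, namely the holes and the unbounded face.

Color $\mathbb Z^2$ like a chessboard and let $H$ be a cover. Direct each lattice edge having an end in $G$ from black to white if it is in $H$, and from white to black otherwise. The cell $f$ on its left is {\it higher} than the cell $g$ on its right, written $f\succ g$. A walk around a vertex of $G$ goes up twice and down twice. So the cells locally have integer heights, with neighbors differing by one. The definition gives the following rule.
\begin{equation}\label{perp}
\parbox{0.82\textwidth}{The neighbors of a square across two perpendicular sides are both higher or both lower than it if and only if exactly one of these sides is in $H$.}
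\end{equation}

A square is a {\it peak} ({\it pit}) if it is higher (lower) than all four neighbors, and it is {\it extreme} in either case. Equivalently, its sides are alternately in and out of $H$. Exchanging these sides is a {\it $Z$-transformation}. It lowers a peak or raises a pit, and if the two sides in $H$ lie on different cycles, it joins those cycles.

For two covers, $H\triangle H'$ is a circulation when directed as in $H$. Hence there is a unique integer function $u=H-H'$ on the faces, zero on the unbounded face, such that whenever $f\succ g$ in $H$,
\begin{equation}\label{mono}
u(f)-u(g)=\begin{cases}1&\text{if their common side is in }H\triangle H',\\0&\text{otherwise.}\end{cases}
\end{equation}
This is half the difference in heights, and we also regard it as a function on cells. Conversely, every integer function on the faces that is zero on the unbounded face and has all these differences in $\{0,1\}$ defines a cover $H'$. Write $H\geq H'$ if $u\geq0$. The covers are {\it homologous} if $u$ is zero on every hole. The set of all covers, and each homology class, is closed under pointwise maxima and minima.

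Let $T(H)$ be the graph on the faces of $G$ whose edges are dual to $E\setminus H$, and let $\nu$ denote the dimension of the cycle space. By planar duality, $H$ has
\begin{equation}\label{dual}
p(H)=1+\nu(T(H))
\end{equation}
components. The same count holds for any spanning subgraph.

\subsection{Rows and Slides}

A {\it near-peak} is a square that is higher than exactly three neighbors, and it {\it points at} the fourth. A {\it downward slide} lowers a peak at which a near-peak points. Near-pits and {\it upward slides} are defined symmetrically. When $f_0,f_1,\ldots$ are consecutive cells going north, we write $w_i$ and $e_i$ for the west and east neighbors of $f_i$.

\begin{lemma}\label{row}
Let $H,H'$ be homologous and $u=H-H'$. Suppose that a near-peak $f_0$ of $H$ points at $f_1$ and $u(f_1)>0$. Then there is a straight row of squares $f_0,\ldots,f_r$, with $r\geq 1$ and $u>0$ on $f_1,\ldots,f_r$, such that lowering $f_r,\ldots,f_1$ in turn is a sequence of slides.
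\end{lemma}

Say $f_1$ is north of $f_0$. It is a square because $u(f_1)\neq0$. Since $f_1\succ f_0\succ e_0$, we have $f_1\succ e_1\succ e_0$, and likewise on the west. So $f_1$ is a peak, or a near-peak pointing at $f_2$. In the second case $u(f_2)>0$ by (\ref{mono}), and we continue until we reach a peak. Lowering $f_i$ then makes $f_{i-1}$ a peak. $\square$

\begin{lemma}\label{barrier}
If a downward slide is available at $f_1$ in $H$, and $H-K$ attains its minimum at $f_1$, then the same slide is available in $K$.
\end{lemma}

By (\ref{mono}), the minimum is also attained at the neighbors of $f_1$, and then at the neighbors of the near-peak $f_0$. So $H$ and $K$ agree on all sides of $f_0$ and $f_1$. $\square$

\medskip
Call a cover {\it stable} if it has no downward slide.

\begin{lemma}\label{stable}
Each homology class has a greatest stable element $K$, and every maximal sequence of downward slides from a cover $H\geq K$ in the class ends at $K$. Let $\mathcal A$ be the set of covers reachable from $K$ by slides of either kind. Up to rotation, every slide in $\mathcal A$ changes the heights by
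\begin{equation}\label{pic}
\begin{matrix}2&1&2\\1&0&1\\0&1&0\end{matrix}
\qquad\longleftrightarrow\qquad
\begin{matrix}2&1&2\\1&2&1\\0&1&0\end{matrix}
\end{equation}
Here the middle column consists of squares $f_0,f_1,f_2$ from south to north, $f_0$ is a peak on the left, and $f_2$ is a pit on the right. In particular, every slide in $\mathcal A$ is reversible.
\end{lemma}

By Lemma \ref{barrier}, a cover lying above a stable cover of its class still does so after a downward slide. Sliding down from the top of the class therefore ends at a greatest stable element $K$, and so does sliding down from any $H\geq K$. It follows that each element of $\mathcal A$ lies above $K$ and can slide back to $K$.

Consider a downward slide at $f_1$ with near-peak $f_0$. The square $f_1$ remains extreme and $f_0$ becomes extreme. Neither $e_1$ nor $w_1$ was extreme, since $f_1\succ e_1\succ e_0$ and $f_1\succ w_1\succ w_0$. Thus the number of extreme squares does not decrease, and it increases unless $f_2$ was a pit. Upward slides are symmetric. Since we can always return to $K$, this number is constant on $\mathcal A$. So $f_2$ was a pit, and this determines the heights in (\ref{pic}). $\square$

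\section{Reducing Hamiltonicity to a Matching Problem}

Throughout this section we fix a homology class, with $K$ and $\mathcal A$ as in Lemma \ref{stable}.

\subsection{Beads}

A {\it pair} is a peak together with an adjacent pit. Its {\it heading} is the direction from the peak to the pit. By (\ref{pic}), an upward slide in $\mathcal A$ advances one pair by one step and leaves all other peaks and pits as they were. We make three observations.

\begin{enumerate}
\item[(a)] {\it In a sequence of upward slides from $K$, no peak or pit slides with two different partners.} Consider the first violation, a slide of $(f_0,f_1)$. All earlier partners are still adjacent, and the pit $f_1$ is adjacent to only one peak. So the peak has moved before and the pit has not. But just before the peak arrived, the cell $f_0$ was a pit adjacent to the pit $f_1$, which is impossible.

\item[(b)] {\it Two upward slides available at once commute.} Raising one pit does not alter the sides of another pit, or of a near-pit pointing at that other pit.

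\item[(c)] {\it If an upward slide of $c'$ enables an upward slide of another pair $c$, then $c'$ has the same heading, lies in an adjacent line, and was one step ahead of $c$.} Let $c=(f_0,f_1)$ head north. The slide of $c'$ makes $f_2$ a near-pit by raising one of its neighbors. In the right half of (\ref{pic}), drawn for $c'$, the cell $f_2$ must be one of the two side neighbors of the center. Each of these has a lower neighbor directly behind it. The only lower neighbor of $f_2$ is $f_1$, so $c'$ heads north.
\end{enumerate}

By (b) and the usual diamond induction \cite{E}, any two maximal sequences of upward slides from $K$ differ by interchanges of consecutive slides. So they move the same pairs of $K$ by the same amounts. We call these pairs {\it beads}; they are disjoint by (a). The remaining extreme squares never change, and we call them {\it idle}.

The {\it position} $y_c$ of a bead $c$ is the coordinate of its pit in the direction of its heading. Let $\alpha_c<\beta_c$ be its positions at the start and end of a maximal sequence. Beads with the same heading in equal or adjacent lines never have the same position, so they keep their order. Write $c\to c'$ if $c$ and $c'$ have the same heading and lie in adjacent lines, $c'$ is ahead of $c$, and no bead with that heading in either line is between them. There are at most two such $c'$ for each $c$.

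\begin{lemma}\label{pos}
The elements of $\mathcal A$ correspond bijectively to the integer vectors $y$ such that $\alpha\leq y\leq\beta$ and $y_c<y_{c'}$ whenever $c\to c'$. If $y\leq y'$ are two such vectors, we can pass from $y$ to $y'$ by advancing one bead at a time, in decreasing order of $\alpha_c$.
\end{lemma}

Each element of $\mathcal A$ is reached from $K$ by upward slides, and so has such a vector. The vector is unique, since two sequences reaching the same cover can be completed by the same slides. Clearly it determines the cover.

It remains to prove the last assertion when $y$ comes from a cover, since we can then take $y=\alpha$. Suppose $c$ gets stuck at $t<y'_c$. In a maximal continuation it reaches $\beta_c$, so by (c) it is enabled by a bead $c'$ leaving position $t+1$. Then $c\to c'$, so $c'$ has already been advanced to $y'_{c'}>y'_c\geq t+1$, a contradiction. $\square$

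\subsection{Bridges and Arcs}

Two extreme squares {\it clash} if they share a side that is in $H$. A bead is a {\it bridge} if its squares clash. For a given heading this depends only on the parity of the sum of the coordinates of the pit. Call $H\in\mathcal A$ {\it open} if every bead is a bridge.

Let $a_c\leq b_c$ be the least and greatest bridge positions in $[\alpha_c,\beta_c]$. If $c\to c'$, their bridge positions have opposite parities, so $a_c<a_{c'}$ and $b_c<b_{c'}$. Thus $a$ is the vector of an open cover $H_0$. By Lemma \ref{pos}, every open cover is reached from $H_0$ by {\it jumps}, each of which advances one bead by two steps.

In what follows, degrees of squares refer to $T(H)$. A {\it leaf} is a square of degree one, and a {\it junction} is a large face or a square of degree four.

\begin{lemma}\label{leaf}
Let $H$ be open. A square of degree three has a leaf across the side opposite its side in $H$. Every neighbor of a square of degree four is a leaf or an extreme square without clashes.
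\end{lemma}

In either case, let $f_0$ be the square and $f_1$ the neighbor. At each common corner, two sides of $f_0$ are missing from $H$, so the other two edges are in $H$. Hence $f_1$ has two parallel sides in $H$, and it is a leaf or an extreme square. The cells across those sides have two perpendicular sides in $H$, so $f_1$ has no clash. If $f_0$ has degree three, then by (\ref{perp}) it points at $f_1$. If $f_1$ were extreme, it could then slide, and would belong to a bead that is not a bridge. $\square$

\medskip
An {\it arc} is a path in $T(H)$ between two junctions (possibly equal) with no junction in its interior, or a cycle with no junction. Every cycle of $T(H)$ is a union of arcs. A {\it track} is a component of $T(H)$ with the junctions deleted. By Lemma \ref{leaf}, distinct arcs meet only at junctions, and a track that meets an arc consists of the interior of that arc and some leaves.

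Consider a jump from $(f_0,f_1)$ north to $(f_2,f_3)$. It exchanges the edges on the boundary of $f_1\cup f_2$, and the bead is a bridge at both ends. This determines all the sides of the four squares. Before the jump, $T(H)$ contains the paths $w_if_ie_i$ for $i=0,1,3$, and $f_2$ is a leaf attached to $f_3$. Afterwards it contains these paths for $i=0,2,3$, and $f_1$ is a leaf attached to $f_0$.

The bottom of $w_1$ and the top of $w_2$ are in $H$, and their common side is not. So either $w_1,w_2$ lie in one large face, or they are squares on one track, adjacent in $T(H)$. The same holds for $e_1,e_2$. If we contract these adjacencies, the jump only replaces $f_1$ by $f_2$ and moves a leaf. It therefore gives a bijection between the old and new tracks, and between the old and new arcs, preserving the ends of each arc. The tracks containing $f_0,f_1,f_2,f_3$ change by
\begin{equation}\label{names}
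(A,B,C,C)\longmapsto(A,A,B,C),
\end{equation}
and every other square stays on its track.

Two jumps available at once involve disjoint triples $f_0,f_1,f_2$, so their substitutions (\ref{names}) commute. The diamond induction, applied to the jumps that do not pass a given vector, shows that the resulting identification with $H_0$ does not depend on the order of the jumps. We may thus speak of the same tracks and arcs in all open covers.

If two open covers have the same $y_c$, both are reached from their minimum without moving $c$. So the tracks met by $c$ depend only on $y_c$. By (\ref{names}), there are tracks $A(c,t)$, for $t=a_c-2,a_c,\ldots,b_c$, such that in position $t$ the bead has its peak on $A(c,t-2)$ and its pit on $A(c,t)$.

\subsection{Placing the Beads}

Beads cannot pass one another, but we now show that this never stops us from delivering them to distinct tracks.

\begin{lemma}\label{contact}
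If $c\to c'$ and $t$ is a bridge position of $c$ with $a_{c'}-1\leq t\leq b_c$, then $A(c,t)=A(c',t-1)$.
\end{lemma}

Let $\ell(d)$ be the length of the longest chain $c\to\cdots\to d$, or $-\infty$ if there is none. A chain from $c$ to $c'$ must at some point step from the line of $c$ to the line of $c'$, so $\ell(c')=1$ by the definition of $\to$. The vector $y_d=\max(a_d,t+\ell(d))$ is therefore an open cover with $y_c=t$ and $y_{c'}=t+1$. In it, the pit of $c$ and the peak of $c'$ are adjacent in $T(H)$. $\square$

\begin{lemma}\label{place}
Suppose some beads $c$ are given targets $t_c$ such that the tracks $A(c,t_c)$ are distinct. Then in some open cover these tracks are met by distinct beads.
\end{lemma}

Put $t_c=-\infty$ for the other beads, and $y_c=\max(a_c,t_c)$. A bead with a target meets $A(c,t_c)$ in position $y_c$. By Lemma \ref{pos}, it is enough to redistribute the targets, keeping the same set of tracks, so that
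\begin{equation}\label{sorted}
t_c<y_{c'}\quad\text{whenever }c\to c'.
\end{equation}
Note that equality is excluded by parity. We treat the beads in decreasing order of $a_c$, maintaining (\ref{sorted}) for all treated $c$.

Let $c_0$ be the next bead with a target, say $t$. Given $c_i$, consider the beads $c'$ with $c_i\to c'$ and $y_{c'}<t-i$, and let $c_{i+1}$ be one with the least $t_{c'}$. Stop at $c_r$ when there is none. Let $j$ be the last index with $t_{c_j}=-\infty$, or $j=0$ if there is no such index. Now remove the target of $c_0$, give $c_r$ the target $t-r$, and for $j\leq i<r$ give $c_i$ the target $s_i=t_{c_{i+1}}+1$, computed from the old values. For these $i$,
$$a_{c_{i+1}}-1\leq s_i\leq t-i\leq b_{c_i},$$
and the bounds on $t-i$ hold for all $i<r$. By Lemma \ref{contact}, the set of tracks is unchanged.

No target decreases except possibly that of $c_0$. This is clear for $c_r$, and for the other changed beads (\ref{sorted}) gave $t_{c_i}<y_{c_{i+1}}\leq s_i+1$. So we need only check (\ref{sorted}) for $c=c_j,\ldots,c_r$. It holds for $c_r$ by the stopping rule. Suppose that $j\leq i<r$, $c_i\to c'$, and now $y_{c'}<s_i$. Then $c'$ was a candidate for $c_{i+1}$, so its target was at least $s_i-1$, and must now equal $s_i-1$. By Lemma \ref{contact}, $c_i$ and $c'$ have the same track, a contradiction. $\square$

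\subsection{The Minimal Number of Cycles}

Call an arc {\it free} if it ends at a square of degree four, or contains an idle square that clashes with two idle squares. Let $\Lambda$ be the set of remaining arcs. There are two kinds of {\it tokens}:

\begin{enumerate}
\item Each bead $c$ is a token. It can serve the arcs of $\Lambda$ that lie on the tracks $A(c,t)$.
\item Each component of the clash relation on the idle squares of arcs in $\Lambda$ is a token. It has one or two squares, and can serve the arcs containing them.
\end{enumerate}

A set $X\subseteq\Lambda$ is {\it matchable} if its arcs can be served by distinct tokens. For a set of arcs, $\nu$ refers to their union.

\begin{theorem}\label{match}
The minimum of $p(H)$ over the homology class is $1+\min_X\nu(\Lambda\setminus X)$, where $X$ ranges over the matchable sets. For a polyomino graph, it is $1+|\Lambda|-\max_X|X|$.
\end{theorem}

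The second statement follows from the first, since without holes every arc of $\Lambda$ is a cycle.

For the lower bound, let $H^*$ be any cover in the class. Choose an open $H$ minimizing $\sum_f|u(f)|$, where $u=H-H^*$. Let $X$ consist of the arcs of $\Lambda$, drawn in $T(H)$, that cross an edge of $H^*$. The other arcs of $\Lambda$ lie in $T(H^*)$, so $p(H^*)\geq1+\nu(\Lambda\setminus X)$. We must show that $X$ is matchable.

Along an arc of $X$, the function $u$ is not constant, and it is zero at the ends if there are any. Suppose it is positive somewhere; the negative case is symmetric. Take a maximal stretch of the arc on which $u$ is largest. By (\ref{mono}), the arc ascends into this stretch from both sides. So the stretch contains a square $f_0$ higher than both of its neighbors on the arc. By (\ref{perp}), these neighbors are opposite one another, and $f_0$ is either a peak or a near-peak of degree three.

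In the second case $f_0$ points at a cell $f_1$ across a side not in $H$, and $u(f_1)\geq u(f_0)>0$. The slides of Lemma \ref{row} all move one bead. They leave it at $(f_0,f_1)$ with the common side in $H$. The result is an open cover closer to $H^*$, a contradiction.

Thus every arc of $X$ contains a peak with $u>0$ or a pit with $u<0$. No two such squares are adjacent, since $u$ changes by at most one across an edge. They therefore belong to distinct tokens.

For the upper bound, let $X$ be matchable. By Lemma \ref{place}, there is an open $H$ in which we can choose an extreme square on each arc of $X$, all from distinct tokens. Call an arc {\it thick} if in $H$ it contains a square with two clashes, and discard the choices made on thick arcs. No two remaining choices clash. Indeed, each has at most one clash, so two that clashed would form a bead or an idle token. On each arc that is not thick and ends at a square of degree four, choose a square without clashes by Lemma \ref{leaf}.

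Now treat the thick arcs one at a time. Suppose $f$ lies on such an arc and clashes with its north and south neighbors. Its west and east neighbors $w,e$ have their top and bottom sides in $H$. As they are on the arc, they are extreme squares. The extreme squares immediately north of $w,f,e$ lie on a single track, so at most one of them has been chosen. The same holds to the south. Hence one of $w,f,e$ clashes with no chosen square, and we choose it.

Every arc outside $\Lambda\setminus X$ now has a chosen square, and no two chosen squares share a side. By (\ref{dual}), adding all their sides to $H$ gives a graph with at most $1+\nu(\Lambda\setminus X)$ components. Regard the chosen squares as edges between cycles of $H$, and apply $Z$-transformations at the squares of a spanning forest. This turns each component into one cycle. $\square$

\section{Runtime Analysis and Implementation}

We now prove Theorem \ref{main}. We cannot afford to perform all slides one at a time. However, given $K$ and the positions of the beads, $H-K$ is a sum of $O(n)$ indicator functions of straight rows, so prefix sums recover $H$ in $O(n)$ steps.

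\subsection{The Stable Cover of a Polyomino Graph}

Let $m=0$. A simple closed walk across sides of squares then surrounds only vertices of $G$. So the local heights fit together into a function $h$ on the squares and their neighbors. Its {\it boundary values}, on the cells that are not squares, can be taken to be the same for all covers.

Thurston's method \cite{T} finds the least height function $\underline h$ in $O(n)$ steps. Using a spanning tree, choose integer edge weights summing to two at each vertex; if this is impossible, there is no cover. These weights determine the boundary values and the status of the edges that border no square. Let $\underline h(f)$ be the maximum, over boundary cells $g$, of $h(g)$ minus the distance from $g$ to $f$ through squares. Either the result is a cover, or none exists.

By Lemma \ref{row}, a cover is stable if and only if at every square $f$
\begin{equation}\label{system}
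h(f)\leq h(g)+1,\qquad h(f)\leq\max\{\underline h(f),h(g_1),h(g_2),h(g_3)\}.
\end{equation}
In the first inequality $g$ is any neighbor of $f$. In the second, $g_1,g_2,g_3$ are the other neighbors of any square adjacent to $f$.

We solve (\ref{system}) by Knuth's generalization of Dijkstra's algorithm \cite{K}. Start with the boundary values settled. Among the inequalities with a settled right side and an unsettled left side, take one with the smallest right side, and settle its square at that value. Each right side is at least as large as the values of $h$ occurring in it, so the squares are settled in nondecreasing order and the result satisfies (\ref{system}). By induction, it has the correct parities and dominates every solution, including $\underline h$. It is therefore a height function, and it is that of $K$. With buckets this takes $O(n)$ steps.

\subsection{Finding the Beads}

For the next three subsections $m$ is arbitrary and $K$ is known. By (c), the four headings can be handled separately, and we describe the north.

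Call a horizontal edge {\it falling} if the cell above it is lower than the cell below. A pair with pit $(x,y)$ can slide north exactly when $(x,y+1)$ is a square and the bottom sides of $(x,y+2)$ and $(x\pm1,y+1)$ are not falling. The slide moves the pair's own falling edge up one row and changes no other horizontal edge.

Sweep $K$ from north to south, advancing each pair as far as it will go. By (c), a pair that stops has stopped for good. If we keep, in each column, the nearest falling edge and the nearest non-square cell above the sweep line, each final position takes $O(1)$ steps. This gives the beads, the vectors $a$ and $b$, and $H_0$ with its tracks and arcs, in $O(n)$ steps.

\subsection{The Network}

The horizontal edges of an open cover cut each column of cells into {\it slots}. By (\ref{names}), a northward jump changes the sizes of three consecutive slots from $1,1,2$ to $2,1,1$ and preserves their tracks. Thus the tracks $A(c,t)$ are those of an interval of consecutive slots of $H_0$, each having one or two cells. Since the northward beads of a column keep their order, both ends of their intervals increase along the column.

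Build a network as follows, with unit capacities unless stated otherwise.

\begin{enumerate}
\item Join the source to each token, each idle token to its squares, and each bead to the first slot of its interval.
\item Join each slot in these intervals to the next, with capacity equal to the number of intervals containing both. Use separate slot nodes for each heading.
\item On the track of each arc of $\Lambda$, join adjacent squares in both directions, and join one square to the sink. Join each slot on such a track to one of its squares.
\end{enumerate}

The network has $O(n)$ edges, and a matchable set $X$ gives a flow of value $|X|$. Conversely, an integer flow sends at most one unit into each track. The number of units leaving an interval of slots for tracks is at most the number of bead intervals meeting it. Because the ends of the bead intervals are monotone, this implies Hall's condition. We obtain the matching by going through the used slots from south to north, giving each the first unused bead whose interval contains it.

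A maximum flow takes deterministic time $n^{1+o(1)}$ \cite{B}. For the sharper bound we use the corollary on separable graphs in \cite{D}. It states that if every subgraph with $s$ edges has a balanced separator of $O(\sqrt s)$ vertices, computable in nearly linear time, then a minimum cost flow with polynomially bounded integer data can be found in expected time linear in the number of edges, up to logarithmic factors. The flow can be made integral within the same bound \cite{KP}.

Apart from a bounded number of special nodes, our network has $O(1)$ nodes per cell and edges of bounded length. Given a subgraph, apply the planar separator theorem \cite{LT} to the lattice graph on all cells within that distance of its nodes, weighting each cell by the number of network edges there. Delete the special nodes and the nodes near the separator. This gives the required separator in linear time.

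\subsection{Constructing the Cover}

The proof of Theorem \ref{match} turns a matching into a cover in $O(n)$ steps, apart from Lemma \ref{place}. There, each target costs $O(1+r)$ steps when its bead $c_0$ is treated. Let $A=A(c_0,t)$, and let $|A|$ be its size in $H_0$. These tracks are distinct, so it suffices to show $r=O(|A|)$.

Suppose $r\geq1$ and $c_0$ heads north. Using northward jumps only, we can put the pit of $c_0$ on $A$ in row $t$, and we can also put the pit of $c_r$ on $A$ in row $t-r$. Under northward jumps, $A$ stays connected and has at most $2|A|$ squares, since only slots of size one or two change. So we need only find a lattice point that $A$ always touches.

If the arc of $A$ has no junction, the westernmost squares of $A$ never change, because each track in (\ref{names}) continues to the west. Otherwise, consider the edge of $G$ dual to an end edge of the arc. It changes only when, say, the west side of $f_1$ is replaced by that of $f_2$, with $w_1,w_2$ in a large face. Their common endpoint is the only endpoint of either side whose west neighbor is missing from $G$. So this point remains an endpoint forever. This proves Theorem \ref{main} for $m=0$.

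\subsection{Graphs with Holes}

Fix $m\geq1$. Minimizing $\nu(\Lambda\setminus X)$ amounts to maximizing $|X\cup Y|$, with $X$ matchable and $Y\subseteq\Lambda\setminus X$ acyclic. Order the large faces, and give each an extra token that can serve the arcs joining it to earlier ones. A set is acyclic if and only if, for some order, it can be matched to the extra tokens. We add these as special nodes, and give each arc with no interior square a node joined to the sink. Then $(m+1)!$ flow computations suffice for each class.

It remains to find $K$ in every class. Find one cover in $O(n^{3/2})$ steps by a unit capacity flow \cite{ET}, and then the greatest cover $\widehat H$ by a shortest path computation. Describe each cover $H$ by its {\it depth} $d=\widehat H-H\geq0$, and each class by the vector $z$ of depths of the holes. Every square is within $O(\sqrt n)$ steps of a large face, so the large faces are connected by dual paths of length $O(\sqrt n)$. As in \cite{S}, this leaves $O(n^{m/2})$ candidates for $z$. For each, a shortest path computation with lengths zero and one finds the top of the class, or shows that it is empty, in $O(n)$ steps.

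Let $d_z$ be the depth of the greatest stable cover in class $z$. All depths are $O(\sqrt n)$, so we obtain $d_0$ from $\widehat H$ by $O(n^{3/2})$ slides, each taking constant time with a work list.

For $z\neq0$, let $z'=\max(z-1,0)$. This class is nonempty, since it contains the cover of depth $\max(d_z-1,0)$. By Lemma \ref{barrier}, the covers of depths $\min(d_z,d_{z'})$ and $\min(d_z,d_{z'}+1)$ are stable. They lie in the classes $z'$ and $z$ respectively, so
$$d_{z'}\leq d_z\leq d_{z'}+1.$$
Start from the pointwise maximum of $d_{z'}$ and the depth of the top of class $z$. By Lemma \ref{stable}, downward slides lead to $d_z$, and there are at most $n$ of them. Treating the classes in increasing order of $\max z$, we spend $O(n^{3/2}+n^{1+m/2})$ steps in addition to $O(n^{m/2})$ flow computations. This completes the proof of Theorem \ref{main}. $\square$

\section{Almost Taut Graphs and the Number of Holes}

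Dominating Set asks whether a graph on $\{1,\ldots,N\}$ has $k$ vertices whose closed neighborhoods contain every vertex. It is W[2]-hard \cite{DF}, and under the Exponential Time Hypothesis it has no $f(k)N^{o(k)}$ algorithm \cite{CHKX}. To prove Theorem \ref{hard}, we turn an instance with $2\leq k\leq N$ into a grid graph with $k$ holes, in polynomial time. Let $\kappa$ be a sufficiently large integer constant, and put
$$C=\kappa N,\qquad M=\kappa kN^2,\qquad R=2C(9N^2M+1).$$

\subsection{The Construction}

We describe a cover $B$, and let $G$ be the graph induced by its vertices. Divide $\mathbb Z^2$ into {\it blocks} $(a,b)=\{2a,2a+1\}\times\{2b,2b+1\}$, and begin with a $4$-cycle on each block that we use. Each lattice line is then consistently directed, and consecutive lines have opposite directions.

Reversing one of the two lines through a row of blocks turns that row into a square wave, which we call a {\it top} or {\it bottom wire} according to the line. A top wire visits the vertices of each block in the order NW, SW, SE, NE. Columns give {\it left} and {\it right wires}. Where two wires cross, the block splits into two turning paths. They join west to south and north to east if the wires are top and right, or bottom and left. Otherwise they join west to north and south to east.

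A {\it module} has the following parts, in its own block coordinates.

\begin{enumerate}
\item The {\it frame} consists of the blocks of $[1-N,R+N]^2\setminus[1,R]^2$.
\item For $1\leq b\leq R$, {\it upper wire} $b$ comes from the west in row $b$, and {\it lower wire} $b$ comes from the west in row $1-N-b$. Both end in column $R+1-b$, where a vertical wire joins their end blocks.
\end{enumerate}

In module $i$, the upper wires are top wires and the vertical wires are right wires if $i$ is odd. They are bottom and left wires if $i$ is even. The lower wires are of the opposite kind to the upper wires. In each end block, keep only the path joining the two wires and delete the other vertices. The crossings fill an upper and a lower {\it triangle}, in which the paths are parallel staircases. The path entering on upper wire $b$ continues down column $b$ and leaves on lower wire $b$.

Stack modules $1,\ldots,k$ so that the lowest wire of module $i+1$ is directly above the highest wire of module $i$, with module $i+1$ shifted $3R$ blocks to the west. Choose global coordinates in which all frames lie in positive columns, and extend every horizontal wire west to block column $-2NM-R$. For $0\leq i\leq k$, {\it sheet} $i$ consists of the upper wires of module $i$ and the lower wires of module $i+1$, where these exist. All its wires are of one kind. We describe sheets of top wires; the others are treated as mirror images.

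Join the west ends of wires $2j-1$ and $2j$ by a {\it cap}, a vertical path on three new vertices. The space between two consecutive capped pairs of a sheet is a {\it gap}. Upper or lower gap $j$ of a module lies between its wires $2j$ and $2j+1$. To {\it trim} a block of a top wire is to delete its two bottom vertices and join its two top vertices. Trim the lowest wire of the sheet in all negative columns. To {\it slit} a gap with {\it deadline} $d$ is to trim the wire just above it in all columns less than $-dM$.

Each module has a list of {\it links}, each with a label and a deadline. For every integer $t\in[-N,N]$ and every vertex $j$, it has the following groups of $M$ links with label $t$:

\begin{enumerate}
\item a group with deadline $2j$;
\item a group with deadline $2j$ if $t$ is a vertex dominating $j$, and $2j-1$ otherwise;
\item in modules $1$ and $k$ only, a group with deadline $2j-1$.
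\end{enumerate}

There are at most $9N^2M$ links in a module. Number them from $1$ in nondecreasing order of deadline. If link $q$ has label $t$ and deadline $d$, slit lower gap $qC$ and upper gap $qC+t$ with deadline $d$.

This completes $B$ and $G$. The slits and the spaces between sheets open onto the unbounded face. So $G$ has exactly $k$ holes, one inside each frame.

\subsection{A Dominating Set Gives a Hamiltonian Cycle}

For $1\leq s\leq N$, we can turn the boundary blocks of $[1-s,R+s]^2$ in a module into a closed wire, which we call {\it ring} $s$. To do this, reverse the inner lattice rectangle through these blocks if the module is odd, and the outer one if it is even. This rectangle is a directed cycle, and each corner block keeps three of its edges.

Suppose rings $1,\ldots,z$ are added. On the west side of the frame, a path from the west turns south and then east at each ring. On the south side, a path from the north turns west and then south. Thus its index falls by $z$ on each side. Upper wire $b>2z$ now leads to lower wire $b-2z$, so upper gap $j$ corresponds to lower gap $j-z$. Call a link {\it active} if its label is $z$. The two gaps of an active link correspond to each other. Since $C>2N$, every other slit gap corresponds to a gap that is not slit.

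Let $z_1,\ldots,z_k$ be a dominating set, and add $z_i$ rings to module $i$. Each of the $R$ paths through an upper triangle leads to a cap in at least one direction, as $R>2N$. The rings cross the other wires in two $z_i\times R$ rectangles, and every staircase in these has an end on a long side. It follows that every cycle contains a cap, apart from the remaining $4$-cycles of the frames.

These $4$-cycles form at most two connected sets of blocks in each frame, bordering the southwest and northeast corner blocks of the last ring. There is an extreme square between any two adjacent $4$-cycles, and between each of these corner blocks and some adjacent $4$-cycle. So $Z$-transformations absorb them all.

Next, suppose a gap is not slit in a certain negative column of blocks. In that column, descend from the gap to the first trimmed block. Working upward, let each wire take over the two bottom vertices of the block above it, until the wire just below the gap has lost its own. This does not change which caps share a cycle, and it creates an extreme square across the gap. We can do this for any set of gaps, provided those in one sheet use different columns.

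Gaps without slits use the $R$ columns west of $-2NM$. For the active links, fix a vertex $j$ and a module $i^*$ such that $z_{i^*}$ dominates $j$. Assign the active groups belonging to $j$ to sheets as follows. A module $i\leq i^*$ sends its first group to sheet $i-1$ and its second to sheet $i$. A module $i>i^*$ does the reverse. The two third groups go to sheets $0$ and $k$. Every sheet receives two groups, of which one has deadline $2j$ and the other has deadline at least $2j-1$. They can therefore use the $2M$ columns from $-2jM$ to $-(2j-2)M-1$.

Now every gap, or the gap corresponding to it, is crossed by an extreme square, and these squares share no sides. They connect all the caps of a sheet, and consecutive sheets have cycles in common. Applying $Z$-transformations along a spanning tree gives a Hamiltonian cycle.

\subsection{A Hamiltonian Cycle Gives a Dominating Set}

Let $H^*$ be any cover and $u=B-H^*$. Let $z_i$ be the value of $u$ on hole $i$, with the sign chosen so that $z$ rings would give $z$. A straight dual path across the east side of the frame crosses $2N$ edges, going alternately up and down in $B$. Hence $|z_i|\leq N$. Again call the links of module $i$ with label $z_i$ active. Suppose that some vertex $j$ is dominated by no $z_i$. We will show that $T(H^*)$ contains a cycle.

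From a square of an upper triangle, the straight dual paths east and north to the hole are monotone in $B$. By (\ref{perp}), one ascends and the other descends. So (\ref{mono}) forces $u$ to equal its value on the hole throughout the triangle. Likewise $u=0$ on the lower triangle.

In $B$, all horizontal edges of a sheet point the same way, except for the edges added by trimming. A {\it defect} is a horizontal edge of a sheet that points the other way in $H^*$, or a vertical edge in the region of the vertical wires on which $H^*$ and $B$ differ. Along a straight dual path across the wires, the number of defects differs from its value for $B$ by the change in $u$, up to sign.

Give each active link $q$ three {\it bands} of cells, each $C$ wires wide. Two are centered on its gaps and run from the tips of the slits to the triangles. The third is centered on the vertical wire in column $2qC$ and runs between the triangles. Bands of different links are disjoint, and no band meets another slit. The number of active links with deadline at most $d=2j-1$ is
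$$\bigl((2k+2)(j-1)+k+2\bigr)M=(k+1)dM+M.$$
We count the defects in their bands.

In the negative columns, the slits cut each column of cells into runs with both ends in the unbounded face. A run has as many defects as it has for $B$: one if it passes through the middle of blocks, and none otherwise. The links are sorted by deadline, so in any column passing through blocks, all the bands of a sheet lie in one run. Our bands meet only $dM$ such columns in each sheet. This accounts for at most $(k+1)dM$ defects.

Farther east, all but $O(N)$ of the columns met by the bands of a sheet cross that sheet from the unbounded face to the unbounded face. They have no defects, and $u=0$ on them. The exceptions lie at the west sides of the two frames, within $O(N)$ steps of such a column. There $|u|=O(N)$, so each has $O(N)$ defects. Similarly, each of the $O(N)$ rows between two triangles has $O(N)$ defects. The total is $O(kN^2)$, which is less than $M$ for large $\kappa$. Hence some active link $q$, say in module $i$, has no defect in its bands.

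In a horizontal band without defects, $u$ is constant on each column, and $H^*$ cuts each column into dominoes. Exactly one east side of each domino is missing from $H^*$. It leads to a domino one row higher or lower, according to the direction of the vertical line between the columns. This line is reversed from its direction in $B$ exactly when $u$ changes across it, and the sign of the change is given by (\ref{mono}). So we obtain a path in $T(H^*)$ whose displacement from its course in $B$, measured in wires, is the change in $u$ times a fixed sign. Since $|u|=O(N)$, the path stays in the band. Vertical bands behave in the same way.

Start at the tip of the upper slit, just outside wire $2qC+2z_i$. The signs are those we computed for rings. So the index falls by $z_i$ in the upper band, falls by $z_i$ in the vertical band, and is unchanged in the triangles and in the lower band. The path therefore arrives at the tip of the slit in lower gap $qC$. Both ends lie in the unbounded face, so it is a cycle of $T(H^*)$, and $p(H^*)>1$ by (\ref{dual}). This proves Theorem \ref{hard}. $\square$

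\section{Conclusion and Open Questions}

The exponent of $n$ in Theorem \ref{main} is optimal for polyomino graphs, and Theorem \ref{hard} indicates that its linear growth in $m$ is necessary. Several questions remain.

\begin{enumerate}
\item Can our network flow problem be solved in $O(n)$ or $O(n\log n)$ steps when $m=0$? This is all that is missing from a literal answer to the question in \cite{S}.
\item What is the best coefficient of $m$ in the exponent? We still visit every homology class.
\item Is there an analog of Theorem \ref{match} for hexagonal grids without holes?
\end{enumerate}

\end{document}
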